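\documentclass[a4paper]{amsart}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,dsfont}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\e}[1]{\mathbf{e}_{#1}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eqd}{\overset{(d)}{=}}
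\DeclareMathOperator{\supp}{supp}

\title[Fixation and stationary times from moment equations]{Fixation and stationary times of the \texorpdfstring{$\Lambda$}{Lambda}-Wright--Fisher process from its moment equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blancas, Gonz\'alez Casanova, Hummel and Palau used a lookdown construction to express the fixation and stationary times of the multitype $\Lambda$-Wright--Fisher process as explosion times of the fixation line. We give a short proof that needs no particle system: moments of the process and tail probabilities of the fixation line solve the same triangular linear equations. This yields the laws of the extinction and fixation times for every $\Lambda$, and the strong stationary time of the Wright--Fisher diffusion. One clause of their theorem is false as stated. With multiple mergers and sufficiently many types, a stationary time with the law of the explosion time need not exist. We prove this, and we show that for general $\Lambda$ the explosion time is the time at which the process couples with a stationary copy.
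\end{abstract}

\maketitle

\noindent\textbf{MSC2020 subject classifications:} 92D15, 60J90, 60J25, 60J27, 60G40.

\section{Introduction}

In a population without mutation, alleles are lost until a single one remains, and population geneticists want to know when these losses occur. With recurrent mutation the allele frequencies approach an equilibrium instead, and the question becomes how long this takes. Blancas, Gonz\'alez Casanova, Hummel and Palau~\cite{BGHP} address both questions for the $\Lambda$-Wright--Fisher process. This note gives a short proof of their main theorem, apart from one clause, which we disprove and replace.

Write $[d]\coloneqq\{1,\dots,d\}$ and $\N_0\coloneqq\N\cup\{0\}$. We keep the frequencies of all $d+1$ types as coordinates, so the state space is
\[
\Delta_d\coloneqq\Big\{\bx\in[0,1]^{d+1}:\ \sum_{i}\bx(i)=1\Big\},
\]
with vertices $\e{1},\dots,\e{d+1}$. Put $\bx(J)\coloneqq\sum_{i\in J}\bx(i)$ and $\supp\bx\coloneqq\{i:\bx(i)>0\}$. Fix a finite measure $\Lambda$ on $[0,1]$, a mutation rate $\theta\geq0$ and a mutation vector $\bnu\in\Delta_d$. The \emph{$\Lambda$-Wright--Fisher process} $\bX=\bX^{\bx}$ starts at $\bx$ and has generator
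\begin{equation}\label{eq:gen}
\begin{split}
\cL f(\bx)\coloneqq{}&\frac{\Lambda(\{0\})}{2}\sum_{i,j}\bx(i)\big(\ind{i=j}-\bx(j)\big)\partial_i\partial_jf(\bx)
+\theta\sum_i\big(\bnu(i)-\bx(i)\big)\partial_if(\bx)\\
&+\int_{(0,1]}\sum_i\bx(i)\big[f\big((1-r)\bx+r\e{i}\big)-f(\bx)\big]\frac{\Lambda(\dd r)}{r^2}.
\end{split}
\end{equation}
For any number of types and any initial law, the martingale problem for $\cL$ has a c\`adl\`ag solution \cite{DK99}, \cite[Lem.~4.5]{Birkner}. Apart from textbook facts, this is the only result that we use without proof.

For the diffusion $\Lambda=\delta_0$, Littler~\cite{Littler} computed the mean times at which alleles are lost. Hudec~\cite{Hudec} realized the two-type absorption time as the explosion time of a pure birth process. With mutation, the transition function of the diffusion is a mixture over the number of non-mutant lines of descent, and the term with no such line is a multiple of the invariant law \cite{Griffiths,Tavare,EG}. For general $\Lambda$, Foucart~\cite{Foucart} related the extinction of the initial types to coming down from infinity. The fixation line goes back to Pfaffelhuber and Wakolbinger~\cite{PW}. H\'enard~\cite{Henard} studied it for general $\Lambda$ and found its duality with the block counting process; see also Gaiser and M\"ohle~\cite{GM}. Mutation was added to the fixation line in~\cite{BGHP}.

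We now define the times to be compared. Let $T^{\bx}_{\mathrm{lost},n}$ be the first time at which type $n$ has frequency zero, and let $T^{\bx}_{\mathrm{fix},n}$ be the first time at which at most $n$ types have positive frequency. For $\theta>0$, let $\pi$ be the invariant distribution of $\bX$. Stopping times are understood as in Miclo~\cite{Miclo}, whose definition \cite{BGHP} adapts: the filtration may contain additional randomness, but $\bX$ must be Markov with generator $\cL$ with respect to it. A finite stopping time $T$ is a \emph{stationary time} if $\bX_T$ has law $\pi$. It is a \emph{strong stationary time} if, moreover, $T$ and $\bX_T$ are independent.

Let $\xi_1,\xi_2,\dots$ be independent types with law $\bx$, and set
\[
\mathfrak m^{\bx}_n\coloneqq\min\{k:\xi_k=n\},\qquad V^{\bx}_n\coloneqq\min\big\{k:|\{\xi_1,\dots,\xi_k\}|=n\big\},
\]
where $\min\emptyset=\infty$. With $0^0=1$, the merger rates of the $\Lambda$-coalescent are
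\[
\lambda_{k,j}\coloneqq\int_{[0,1]}r^{j-2}(1-r)^{k-j}\Lambda(\dd r),\qquad 2\leq j\leq k.
\]
Schweinsberg's condition~\cite{Schweinsberg} for coming down from infinity is
\begin{equation}\label{eq:cdi}
\sum_{k\geq2}\Big(\sum_{j=2}^k(j-1)\binom kj\lambda_{k,j}\Big)^{-1}<\infty.
\end{equation}

The \emph{fixation line} $F^k$ is the Markov chain on $\N_0\cup\{\infty\}$, independent of $(\xi_i)$, that starts at $k$ and jumps from $m$ to $m+\ell$ at rate
\begin{equation}\label{eq:rates}
\theta(m+1)\ind{\ell=1}+\binom{m+\ell}{\ell+1}\int_{[0,1]}r^{\ell-1}(1-r)^m\Lambda(\dd r),\qquad \ell\geq1.
\end{equation}
From $m\geq1$ it also jumps to $\infty$ at rate $\Lambda(\{1\})$.\footnote{The rates \eqref{eq:rates} are those displayed in \cite{BGHP}. The jump to $\infty$ is not displayed there, but the pathwise definition in \cite[Def.~1]{BGHP} produces it at an event with $r=1$. It is absent if $\Lambda(\{1\})=0$.} The chain stays at $\infty$ after such a jump or after infinitely many jumps. Its \emph{explosion time} is $T_\infty(k)\coloneqq\inf\{t\geq0:F^k_t=\infty\}$; in particular $T_\infty(\infty)=0$.

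\begin{theorem}[Fixation and stationary times]\label{thm:main}
Let $\bx\in\Delta_d$ and $n\in[d+1]$.
\begin{enumerate}
\item[(i)] If $\theta=0$, then
\[
\textup{(a)}\quad T^{\bx}_{\mathrm{lost},n}\eqd T_\infty(\mathfrak m^{\bx}_n-1),\qquad\qquad
\textup{(b)}\quad T^{\bx}_{\mathrm{fix},n}\eqd T_\infty(V^{\bx}_{n+1}-1).
\]
\item[(ii)] Let $\theta>0$ and assume \eqref{eq:cdi}. Then $\bX^{\bx}$ can be constructed together with a stationary $\Lambda$-Wright--Fisher process $\bX^*$ and a finite stopping time $T$ such that
\[
T\eqd T_\infty(0)\qquad\text{and}\qquad \bX^{\bx}_t=\bX^*_t\quad\text{for all }t\geq T.
\]
The law of $(T,\bX^{\bx}_T)$ does not depend on $\bx$. If $\Lambda=\Lambda(\{0\})\delta_0$, then $T$ is a strong stationary time.
\end{enumerate}
\end{theorem}

By (ii), the total variation distance between the law of $\bX^{\bx}_t$ and $\pi$ is at most $\P(T_\infty(0)>t)$. Unlike \cite[Thm.~1]{BGHP}, we need neither \eqref{eq:cdi} in (i) nor that $\bnu$ be an interior point in (ii).

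Theorem~\ref{thm:main} contains every assertion of \cite[Thm.~1]{BGHP} except one: that a stationary time with the law of $T_\infty(0)$ exists for \emph{every} $\Lambda$ satisfying \eqref{eq:cdi}. That assertion is false, however the stopping time is chosen.

\begin{theorem}[Obstruction from multiple mergers]\label{thm:counter}
Let $\theta>0$, assume \eqref{eq:cdi}, and suppose that $\Lambda((0,1])>0$. There is $d_0=d_0(\Lambda,\theta)$ with the following property. If $d\geq d_0$, if $\bnu$ is in the interior of $\Delta_d$, and if $\bx$ is close enough to $\e{d+1}$, then every stationary time $T$ for $\bX^{\bx}$ satisfies
\[
\E[T]>\E[T_\infty(0)].
\]
\end{theorem}

Thus the omitted assertion holds for all $d$, $\bnu$ and $\bx$ exactly in the diffusion case. We do not decide what happens for $d<d_0$.

The proof in \cite{BGHP} constructs a modified lookdown model, proves its convergence by means of a colored dual process, and uses results on the asymptotic frequencies of coalescents. We need none of these steps. For (i) we combine two known facts, the moment duality \cite{DK99,BLG} and H\'enard's duality, in the form of one system of differential equations, and we reprove both in a few lines. Grouping types and applying inclusion--exclusion is classical in this problem, cf.~\cite{Littler}. For (ii) we label the population as mutated or unmutated, in the spirit of \cite{Griffiths,Foucart}, and we couple through a process on pairs of types, as in~\cite{EK}. Strong stationarity then follows from one more moment computation.

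Section~\ref{sec:gen} computes the generator on polynomials. Section~\ref{sec:line} derives the matching equations for the fixation line. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Generator and moment equations}\label{sec:gen}

For $\bn\in\N_0^{d+1}$, write $|\bn|\coloneqq\sum_i\bn(i)$ and $\bx^{\bn}\coloneqq\prod_i\bx(i)^{\bn(i)}$. Set
\[
q_k\coloneqq\theta k+\sum_{j=2}^k\binom kj\lambda_{k,j},\qquad k\in\N_0.
\]

\begin{lemma}[Monomials]\label{lem:mono}
If $|\bn|=k$, then
\begin{equation}\label{eq:mono}
\cL\bx^{\bn}=\sum_{i:\,\bn(i)\geq1}\bigg(\theta\,\bn(i)\bnu(i)\,\bx^{\bn-\e{i}}+\sum_{j=2}^{\bn(i)}\binom{\bn(i)}{j}\lambda_{k,j}\,\bx^{\bn-(j-1)\e{i}}\bigg)-q_k\bx^{\bn}.
\end{equation}
\end{lemma}

\begin{proof}
The terms containing $\theta$ and $\Lambda(\{0\})$ are obtained by differentiation. For the jumps, expand
\[
\sum_i\bx(i)\big((1-r)\bx+r\e{i}\big)^{\bn}=\sum_i\sum_{j=0}^{\bn(i)}\binom{\bn(i)}{j}r^j(1-r)^{k-j}\bx^{\bn-(j-1)\e{i}}.
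\]
The terms with $j\leq1$ add up to $\big(1-\sum_{j=2}^k\binom kj r^j(1-r)^{k-j}\big)\bx^{\bn}$. Subtract $\bx^{\bn}$ and integrate against $r^{-2}\Lambda(\dd r)$.
\end{proof}

In particular, $\cL$ preserves the finite-dimensional space of polynomials of degree at most $k$. A solution of the martingale problem in a filtration $(\mathcal G_t)$ therefore satisfies $\E[f(\bX_{t+s})\mid\mathcal G_t]=(e^{s\cL}f)(\bX_t)$ for all polynomials $f$. Hence it is a Feller process, Markov with respect to $(\mathcal G_t)$, and its law is determined by its initial law. By compactness there is an invariant distribution $\pi$. It is unique if $\theta>0$, because $\pi(\cL\bx^{\bn})=0$ determines its moments recursively.

We will also \emph{merge types}. Let $\varphi$ map the set of types to another finite set, and let $\varphi\bx$ denote the image of the measure $\bx$. Each term of \eqref{eq:gen} satisfies $\cL(f\circ\varphi)=(\cL'f)\circ\varphi$, where $\cL'$ has parameters $(\Lambda,\theta,\varphi\bnu)$. So $\varphi\bX$ is a $\Lambda$-Wright--Fisher process in the filtration of $\bX$.

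For a sequence $h=(h_k)_{k\geq0}$, define $(\cB h)_0\coloneqq0$ and
\[
(\cB h)_k\coloneqq\theta k\,(h_{k-1}-h_k)+\sum_{j=2}^k\binom kj\lambda_{k,j}\,(h_{k-j+1}-h_k),\qquad k\geq1.
\]
Since $(\cB h)_k$ involves only $h_0,\dots,h_k$, the system $u'=\cB u$ has exactly one solution for each initial sequence. Merging the types in $J$ into a single type and applying \eqref{eq:mono}, we obtain
\begin{equation}\label{eq:dual}
\cL h_k=(\cB h)_k\quad\text{for }h_k(\bx)=\bx(J)^k,\qquad\text{provided that }\theta=0\text{ or }\bnu(J)=1.
\end{equation}

\section{The fixation line and its mean explosion time}\label{sec:line}

The tail probabilities of the fixation line obey the same equations. For $\theta=0$, the identity \eqref{eq:tail} below is \cite[Lem.~2.4]{Henard}.

\begin{lemma}[Tail probabilities]\label{lem:tail}
Let $F$ be the fixation line with an arbitrary initial law on $\N_0\cup\{\infty\}$. Then $u_k(t)\coloneqq\P(F_t\geq k)$ solves $u'=\cB u$.
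\end{lemma}

\begin{proof}
We claim that the total rate of jumps from $m<k$ into $[k,\infty]$ is
\begin{equation}\label{eq:tail}
\Gamma_{m,k}=\theta k\,\ind{m=k-1}+\sum_{j=k-m+1}^{k}\binom kj\lambda_{k,j}.
\end{equation}
The mutation term, and with it the case $m=0$, is immediate from \eqref{eq:rates}. Let $m\geq1$ and toss a coin that shows heads with probability $r\in(0,1)$. The $m$-th tail comes after the $k$-th toss if and only if the first $k$ tosses contain more than $k-m$ heads. That is,
\[
\sum_{\ell\geq k-m}\binom{m+\ell}{\ell+1}r^{\ell+1}(1-r)^m=\sum_{j=k-m+1}^k\binom kj r^j(1-r)^{k-j}.
\]
Integrate over $(0,1)$ against $r^{-2}\Lambda(\dd r)$. The atoms at $0$ and $1$ contribute $\Lambda(\{0\})\binom k2\ind{m=k-1}$ and $\Lambda(\{1\})$, respectively, to both sides of \eqref{eq:tail}. This proves the claim.

Since $F$ is non-decreasing, $F\wedge k$ is a finite Markov chain. Its forward equation gives $u_k'=\sum_{m<k}(u_m-u_{m+1})\Gamma_{m,k}$. Insert \eqref{eq:tail}. For fixed $j$, the sum over $m=k-j+1,\dots,k-1$ telescopes to $u_{k-j+1}-u_k$, so $u_k'=(\cB u)_k$.
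\end{proof}

Note that $F$ leaves the state $k-1$ at rate $\Gamma_{k-1,k}=q_k$. The next lemma is the only place where \eqref{eq:cdi} is used. Its proof is Schweinsberg's argument~\cite{Schweinsberg} with mutation included.

\begin{lemma}[Mean explosion time]\label{lem:mean}
If $\theta>0$ and \eqref{eq:cdi} holds, then $\E[T_\infty(0)]<\infty$.
\end{lemma}

\begin{proof}
Let $a_k\coloneqq\int_0^\infty\P(F^0_t<k)\,\dd t$. Then $a_k\leq k/\theta$ and $a_k\uparrow\E[T_\infty(0)]$. Integrating $u'=-\cB(1-u)$ over time gives $(\cB a)_k=-1$ for $k\geq1$. The sequence
\[
\gamma_k\coloneqq\theta k+\sum_{j=2}^k(j-1)\binom kj\lambda_{k,j}
=\theta k+\Lambda(\{0\})\binom k2+\int_{(0,1]}\big(kr-1+(1-r)^k\big)\frac{\Lambda(\dd r)}{r^2}
\]
is increasing. Therefore $b_k\coloneqq\sum_{i=1}^k1/\gamma_i$ satisfies $b_k-b_{k-s}\geq s/\gamma_k$, and so $(\cB b)_k\leq-1$. Thus $(\cB(b-a))_k\leq0$, which says that $b_k-a_k$ is at least a weighted average of the $b_i-a_i$ with $i<k$. As $a_0=b_0=0$, induction gives $a_k\leq b_k$. By \eqref{eq:cdi}, $(b_k)$ is bounded.
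\end{proof}

\section{Extinction times and proofs of the theorems}\label{sec:proofs}

All three identities in law in Theorem~\ref{thm:main} are cases of the following proposition.

\begin{proposition}[Extinction times]\label{prop:ext}
Let $\cD$ be a non-empty family of sets of types that is closed under taking subsets. Assume that $\theta=0$, or that $\cD$ consists of all subsets of one set $J$ with $\bnu(J)=1$. Put
\[
T_{\cD}\coloneqq\inf\{t\geq0:\supp\bX^{\bx}_t\in\cD\},\qquad W\coloneqq\min\big\{k\geq1:\{\xi_1,\dots,\xi_k\}\notin\cD\big\}.
\]
Then almost surely $\supp\bX^{\bx}_t\in\cD$ for all $t\geq T_{\cD}$, and $T_{\cD}\eqd T_\infty(W-1)$.
\end{proposition}

\begin{proof}
If $\theta\bnu(i)=0$, then $\cL\bx(i)=-\theta\bx(i)$. So $\bX(i)$ is a non-negative right-continuous supermartingale, and it stays at zero once it gets there. This applies to all types under the first assumption, and to all types outside $J$ under the second. Since the set $\{\by:\supp\by\in\cD\}$ is closed, the first claim follows.

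Let $h_k(\by)$ be the probability that the set of types seen in $k$ independent draws from $\by$ belongs to $\cD$. This happens if and only if all the draws lie in one member of $\cD$. By inclusion--exclusion,
\[
h_k(\by)=\sum_{K\in\cD}c_K\,\by(K)^k,\qquad k\geq0,
\]
with coefficients $c_K$ that depend on neither $k$ nor $\by$. Under the second assumption we simply have $h_k(\by)=\by(J)^k$. In both cases \eqref{eq:dual} and linearity show that $u_k(t)=\E[h_k(\bX^{\bx}_t)]$ solves $u'=\cB u$, with initial values $h_k(\bx)=\P(W-1\geq k)$. By Lemma~\ref{lem:tail} and uniqueness,
\[
\E[h_k(\bX^{\bx}_t)]=\P(F^{W-1}_t\geq k).
\]
As $k\to\infty$, we have $h_k(\by)\downarrow\ind{\supp\by\in\cD}$. Hence $\P(T_{\cD}\leq t)=\P(T_\infty(W-1)\leq t)$.
\end{proof}

\subsection{Loss of types and proof of Theorem~\ref{thm:main}-(i)}

\begin{proof}[Proof of Theorem~\ref{thm:main}-(i)]
For (a), let $\cD$ consist of the sets that do not contain $n$. Then $T_{\cD}=T^{\bx}_{\mathrm{lost},n}$ and $W=\mathfrak m^{\bx}_n$. For (b), let $\cD$ consist of the sets with at most $n$ elements. Then $T_{\cD}=T^{\bx}_{\mathrm{fix},n}$ and $W=V^{\bx}_{n+1}$. In both cases Proposition~\ref{prop:ext} gives the claim.
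\end{proof}

Because lost types never return, $T^{\bx}_{\mathrm{fix},n}$ is also the time by which $d+1-n$ types have been lost, which is the definition used in~\cite{BGHP}.

\subsection{Time to stationarity and proof of Theorem~\ref{thm:main}-(ii)}

\begin{proof}[Proof of Theorem~\ref{thm:main}-(ii)]
\emph{The coupling.} Consider a $\Lambda$-Wright--Fisher process $\bY$ with \emph{new} types $i\in[d+1]$ and \emph{old} types $(i,j)\in[d+1]^2$. Mutations occur at rate $\theta$ and produce the new type $i$ with probability $\bnu(i)$. Initially there are no new types, and $\bY_0(i,j)=\bx(i)\boldsymbol{\zeta}(j)$, where $\boldsymbol{\zeta}$ has law $\pi$. Let $\bZ_t\coloneqq(\bY_t(i))_{i\in[d+1]}$ be the vector of frequencies of the new types, and set
\[
\bX_t(i)\coloneqq\bZ_t(i)+\sum_j\bY_t(i,j),\qquad \bX^*_t(j)\coloneqq\bZ_t(j)+\sum_i\bY_t(i,j).
\]
Both processes arise by merging types, so both have generator $\cL$ in the usual augmentation of the filtration of $\bY$. The first starts at $\bx$, and the second is stationary.

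Let $T$ be the first time at which all old types have frequency zero. Conditionally on $\boldsymbol{\zeta}$, apply Proposition~\ref{prop:ext} to $\bY$, with $J$ the set of new types. Here $W=1$, so $T\eqd T_\infty(0)$, and $\bX_t=\bZ_t=\bX^*_t$ for $t\geq T$. By Lemma~\ref{lem:mean}, $T$ is finite. Merging all old types into one shows that the law of $\bZ$ does not depend on $\bx$. The pair $(T,\bX_T)$ is a function of $\bZ$, so neither does its law.

\emph{Strong stationarity.} Let $\Lambda=\Lambda(\{0\})\delta_0$ and $u_k(t)\coloneqq\P(F^0_t\geq k)$. For $|\bn|=k\geq1$, Lemmas~\ref{lem:mono} and~\ref{lem:tail} now read
\[
\cL\bx^{\bn}=\sum_i\beta_i(\bn)\,\bx^{\bn-\e{i}}-q_k\bx^{\bn},\qquad u_k'=q_k(u_{k-1}-u_k),
\]
where $\beta_i(\bn)\coloneqq\Lambda(\{0\})\binom{\bn(i)}{2}+\theta\bn(i)\bnu(i)$ and terms with $\bn(i)=0$ are omitted. The first formula holds with the same coefficients for $\bY$ and monomials in the new types. Hence $v_{\bn}(t)=\E[\bZ_t^{\bn}]$ solves the triangular system
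\[
v_{\bn}'=\sum_i\beta_i(\bn)\,v_{\bn-\e{i}}-q_{|\bn|}v_{\bn},\qquad v_{\bn}(0)=\ind{\bn=\mathbf 0}.
\]
Invariance of $\pi$ gives $\sum_i\beta_i(\bn)\pi(\bx^{\bn-\e{i}})=q_{|\bn|}\pi(\bx^{\bn})$, so $\pi(\bx^{\bn})u_{|\bn|}(t)$ solves this system as well. The two solutions coincide, and therefore
\[
\E[p(\bZ_t)]=\pi(p)\,u_k(t)\qquad\text{for every homogeneous polynomial $p$ of degree $k$.}
\]
Take $p(\bz)=\bz^{\bn}\big(\sum_i\bz(i)\big)^m$, for which $\pi(p)=\pi(\bx^{\bn})$, and let $m\to\infty$. Then $p(\bZ_t)\to\bX_t^{\bn}\ind{T\leq t}$ and $u_{|\bn|+m}(t)\to\P(T\leq t)$. Since polynomials are dense, we obtain
\begin{equation}\label{eq:indep}
\E\big[f(\bX_t)\ind{T\leq t}\big]=\pi(f)\,\P(T\leq t)\qquad\text{for all continuous }f.
\end{equation}

It remains to pass from fixed times to $T$. For $s<t$, the Markov property at time $s$, equation \eqref{eq:indep} and the invariance of $\pi$ give $\E[f(\bX_t)\ind{T\leq s}]=\pi(f)\P(T\leq s)$. Subtracting this from \eqref{eq:indep} yields
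\[
\E\big[f(\bX_t)\ind{s<T\leq t}\big]=\pi(f)\,\P(s<T\leq t).
\]
So for $T_\varepsilon\coloneqq\varepsilon\lceil T/\varepsilon\rceil\geq T$ and bounded continuous $g$, we have $\E[f(\bX_{T_\varepsilon})g(T_\varepsilon)]=\pi(f)\E[g(T_\varepsilon)]$. Let $\varepsilon\downarrow0$. By right-continuity, $\bX_T$ has law $\pi$ and is independent of $T$.
\end{proof}

\subsection{Multiple mergers and proof of Theorem~\ref{thm:counter}}

A multiple merger lets the fixation line skip states, but it never merges lineages that carry distinct types. We therefore test a stationary time against products of distinct coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The chain $F^0$ visits the state $1$. By \eqref{eq:tail}, it then skips the state $2$ with probability $\lambda_{3,3}/q_2$, which is positive because $\lambda_{3,3}=\int r\,\Lambda(\dd r)$. Thus
\begin{equation}\label{eq:skip}
\E[T_\infty(0)]=\sum_{k\geq1}\frac{\P(F^0\text{ visits }k-1)}{q_k}\leq\sum_{k\geq1}\frac1{q_k}-\frac{\lambda_{3,3}}{q_2q_3}.
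\end{equation}
The left-hand side is finite by Lemma~\ref{lem:mean}. So, whether or not $\sum_k1/q_k$ converges, there is $d_0=d_0(\Lambda,\theta)$ such that $\sum_{k=1}^{d}1/q_k>\E[T_\infty(0)]$ for all $d\geq d_0$.

Fix such a $d$ and an interior point $\bnu$. For $0\leq k\leq d$, put
\[
g_k(\bx)\coloneqq\sum_{A\subset[d],\,|A|=k}\ \prod_{i\in A}\frac{\bx(i)}{\bnu(i)}\geq0.
\]
All exponents are at most one, so \eqref{eq:mono} gives $\cL g_k=\theta(d-k+1)g_{k-1}-q_kg_k$ for $k\geq1$. Integrating against $\pi$ gives $q_k\pi(g_k)=\theta(d-k+1)\pi(g_{k-1})$. Since $g_0=1$, every $\pi(g_k)$ is positive, and $\hat g_k\coloneqq g_k/\pi(g_k)$ satisfies $\cL\hat g_k=q_k(\hat g_{k-1}-\hat g_k)$. The polynomial $f\coloneqq\sum_{k=1}^d\hat g_k/q_k$ therefore has
\[
\cL f=1-\hat g_d\leq1,\qquad \pi(f)=\sum_{k=1}^d\frac1{q_k},\qquad f(\e{d+1})=0.
\]
Let $T$ be a stationary time for $\bX^{\bx}$. Optional stopping gives $\E[f(\bX^{\bx}_{T\wedge t})]-f(\bx)\leq\E[T\wedge t]$. Letting $t\to\infty$, we find
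\[
\E[T]\geq\pi(f)-f(\bx)=\sum_{k=1}^d\frac1{q_k}-f(\bx).
\]
This exceeds $\E[T_\infty(0)]$ for all $\bx$ in a neighborhood of $\e{d+1}$.
\end{proof}

\begin{example}
Let $\Lambda=\delta_0+\delta_{1/2}$ and $\theta=1$. Then $q_2=4$, $q_3=8$ and $\lambda_{3,3}=1/2$, so the amount subtracted in \eqref{eq:skip} is $1/64$. Since $q_k\geq k(k+1)/2$, we have $\sum_{k>d}1/q_k\leq2/(d+1)$. Hence $d_0=128$ works.
\end{example}

\begin{remark}
The time used in \cite{BGHP} is, like ours, the moment at which the unmutated descendants of the initial population die out. The proof of \cite[Lem.~7]{BGHP} derives the stationarity of $\bX_T$ by using the Chapman--Kolmogorov equation to exchange the order of a fixed time $t$ and the random time $T$. This exchange is not justified, because $T$ depends on the path.
\end{remark}

\end{document}
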